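\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of Clark's time-fractional limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle of mass $\lambda^{-1}$ moves in a one-dimensional periodic potential
and collides with an ideal gas. Clark showed that, on the time scale
$\lambda^{-1}$, its rescaled momentum and the rescaled integral of the force
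converge jointly to an Ornstein-Uhlenbeck process and a Brownian motion run by
the local time of that process at zero. We give a short, self-contained proof.
An explicit likelihood ratio reduces the problem to the dynamics with
$\lambda=0$, for which the momentum is within a bounded distance of a harmonic
function. The proof needs no regeneration times, no ergodic estimates uniform in
$\lambda$, and no moments of the initial law.
\end{abstract}

\section{Introduction}

\subsection{Model and results}

Let $V\geq0$ be a continuously differentiable function on $\T=\R/\mathbb{Z}$. On
the phase space $\Sigma=\T\times\R$, put $H(x,p)=\frac12p^2+V(x)$ and let $m$ be
Lebesgue measure. For $\lambda\in[0,1)$, we write $\PP^{(\lambda)}$ for the law
of the Markov process $S_t=(X_t,P_t)$ that starts from a fixed distribution
$\mu$, obeys
\begin{equation}\label{Flow}
\dot x=p,\qquad \dot p=-V'(x)
\end{equation}
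between collisions, and jumps from momentum $p$ to momentum $p'$ with rate
density
\begin{equation}\label{Rates}
\mcJ_\lambda(p,p')=\frac{1+\lambda}{64}\,|p'-p|\,
e^{-\frac12\left(\frac{1-\lambda}{2}p-\frac{1+\lambda}{2}p'\right)^2}.
\end{equation}
Its forward equation is the linear Boltzmann equation of~\cite{Clark}. We call
the motion between two collisions a \emph{flight}. The quantity of interest is
the momentum lost to the potential,
\[
D_t=\int_0^tV'(X_r)\,dr .
\]
Let $\mfp$ be the Ornstein-Uhlenbeck process
$d\mfp_t=-\frac12\mfp_t\,dt+d\mathbf B'_t$, $\mfp_0=0$, driven by a standard
Brownian motion $\mathbf B'$. Let $\mfl$ be its local time at zero, normalized
as an occupation density, and let $\mathbf B$ be a standard Brownian motion
independent of $\mfp$.

\begin{theorem}\label{ThmMain}
There is a constant $\kappa\in[0,\infty)$, depending only on $V$ and positive
unless $V$ is constant, with the following property. For every probability
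measure $\mu$ and every $T>0$, under $\PP^{(\lambda)}$ as $\lambda\to0$,
\[
\big(\lambda^{1/2}P_{t/\lambda},\ \lambda^{1/4}D_{t/\lambda}\big)_{t\in[0,T]}
\ \Longrightarrow\
\big(\mfp_t,\ \sqrt\kappa\,\mathbf B_{\mfl_t}\big)_{t\in[0,T]}
\]
in law for the Skorokhod topology.
\end{theorem}

This is~\cite[Thm.~1.1]{Clark} without the hypothesis that $\mu$ has all moments
in $p$. The exception for constant $V$, where $D\equiv0$, is left implicit there.

Since $V'$ is only continuous, we should say why the process is well defined.
Call an energy $E$ \emph{regular} if $V'(x)\neq0$ whenever $V(x)=E$. The
following routine lemma is proved in Sect.~\ref{SecMisc}.

\begin{lemma}\label{LemFlow}
For each $x$, the energy $H(x,p)$ is regular for almost every $p$. From each
$s\in\Sigma$ of regular energy, \eqref{Flow} has a unique solution $\phi_t(s)$,
and the maps $\phi_t$ preserve $m$. Almost surely, every bounded time interval
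contains finitely many collisions.
\end{lemma}

Thus only the first flight can be ambiguous. For it we fix any measurable choice
of solution, the same for all $\lambda$.

\subsection{Discussion}

\subsubsection{Outline of the argument}

For $\lambda=0$ the collisions form a compound Poisson process that ignores the
state of the particle, and there is no friction. The proof rests on two
observations.

The first is that friction can be added at the end. Expanding the square
in~\eqref{Rates} gives
\begin{equation}\label{Ratio}
\frac{\mcJ_\lambda(p,p')}{\mcJ_0(p,p')}
=(1+\lambda)\exp\Big(-\frac\lambda2\big(H(x,p')-H(x,p)\big)
-\frac{\lambda^2}{8}(p+p')^2\Big).
\end{equation}
Flights conserve $H$, so the energy terms telescope along a trajectory. On
$[0,T/\lambda]$ the likelihood ratio of $\PP^{(\lambda)}$ to $\PP^{(0)}$ is then
asymptotically the Girsanov density that turns a Brownian motion into $\mfp$. It
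therefore suffices to study the single process $\PP^{(0)}$.

The second is that the oscillations of $V'(X_t)$ at high speed need not be
estimated. At high energy, the signed square root of the energy is exactly
constant along flights, is close to $p$, and is changed by a collision by only
$O(|p|^{-3})$ on average. A bounded correction makes it harmonic. Hence $D$ is a
martingale up to a bounded error, and the limit of that martingale can be
identified by standard theorems.

\subsubsection{Related literature}

The only earlier proof of Thm.~\ref{ThmMain} known to us is Clark's~\cite{Clark}.
It builds on two papers of Clark and Dubois. The first~\cite{CD1} constructs a
split process and proves the limit for the momentum alone. The second~\cite{CD2}
bounds a state-modulated resolvent uniformly in $\lambda$. To these,
\cite{Clark} adds a quantitative approximation of the local time and a
uniqueness proof for the limiting martingale problem. We use no result from the
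three papers. They also contain moment bounds, which we neither need nor
reprove, and we do not address the conjecture in~\cite{Clark} on the next-order
correction.

Several of our ingredients are borrowed. The square root of the energy was used
as a submartingale by Clark and Maes~\cite{CM}, who studied frictionless models,
and its comparison with Tanaka's formula is from~\cite{Clark}. Our function $q$
is a smoothed form of the quasi-momentum in~\cite{CD2}. The frictionless limit,
Thm.~\ref{ThmZero} below, is anticipated in a remark in~\cite{Clark}. Treating a
weak perturbation on the diffusive scale by a change of measure is the method of
Lebowitz and Rost~\cite{LR} for the Einstein relation, and is an instance of Le
Cam's third lemma. Our solution of the Poisson equation follows the potential
theory of Neveu~\cite{Neveu} and Nummelin~\cite{Nummelin}, with a Lyapunov bound
as in Glynn and Meyn~\cite{GM}. The martingale route to Brownian motion run by a
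local time goes back to Papanicolaou, Stroock and Varadhan~\cite{PSV}; see
also~\cite[Ch.~XIII]{RY} and~\cite{HL}. What we add is the reduction
through~\eqref{Ratio} and the bounded correction to the momentum.

We quote only textbook results: the ratio ergodic theorem for Harris chains, the
tightness criteria of Aldous and Rebolledo, and basic stochastic calculus,
including Knight's theorem.

\subsection{Organization of the article}

Section~\ref{SecChain} constructs the martingale that approximates $D$ when
$\lambda=0$, and Sect.~\ref{SecZero} finds its scaling limit.
Section~\ref{SecMain} restores the friction and proves Thm.~\ref{ThmMain}. Two
routine lemmas are proved in Sect.~\ref{SecMisc}. Appendix~\ref{SecGK}, which
the proof does not use, derives the Green-Kubo formula for $\kappa$.

\section{A martingale approximation without friction}\label{SecChain}

In this section and the next we work under $\PP^{(0)}$. The collision times
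$t_1<t_2<\cdots$ form a Poisson process $\mcN_t$ of rate $\frac18$. The momentum
jumps $v_1,v_2,\dots$ are i.i.d., independent of the times and of $S_0$, with
the symmetric density $\frac18|v|e^{-v^2/8}$ of variance $8$. With
$J_n=v_1+\dots+v_n$,
\begin{equation}\label{Balance}
P_t=P_0+J_{\mcN_t}-D_t .
\end{equation}
Let $\sigma_n=S_{t_{n+1}-}$, $n\geq0$, be the state after $n$ collisions and
just before the next. In the filtration
$\mathcal G_n=\sigma(S_0,t_1,\dots,t_{n+1},v_1,\dots,v_n)$, this is a Markov
chain with kernel $K=\mcC\Phi$, where
\[
\mcC f(x,p)=\E f(x,p+v_1),\qquad
\Phi f(s)=\frac18\int_0^\infty e^{-t/8}f(\phi_t(s))\,dt .
\]
Both factors preserve $m$, so $K$ does. We call $f$ \emph{conserved} if it is
constant along flights, in which case $Kf=\mcC f$. The goal of this section is
the following.

\begin{theorem}\label{ThmMart}
There is a Borel function $Y$ on $\Sigma$ such that $KY=Y$, the difference $Y-p$
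is bounded, and the martingale
\[
M_n=J_n-Y(\sigma_n)+Y(\sigma_0)
\]
has these properties.
\begin{enumerate}
\item The increments of $M$ and the differences $D_t-M_{\mcN_t}$ are bounded by
a constant.
\item With $\gamma(s)=\E[M_1^2\mid\sigma_0=s]$, the number
$\kappa:=\frac18\int\gamma\,dm$ is finite. It is positive if $V$ is not
constant.
\end{enumerate}
\end{theorem}

The estimates we need come from one identity. If $\partial_p^2f$ is continuous
and polynomially bounded, Taylor's formula and the symmetry of $v_1$ give
\begin{equation}\label{Taylor}
(\mcC f-f)(x,p)=\int_\R\varrho(y)\,\partial_p^2f(x,p+y)\,dy,
\qquad \varrho(y):=\E(v_1-|y|)_+ .
\end{equation}
The kernel $\varrho$ is positive and even, has Gaussian tails, and has integral
$4$. We apply this to the conserved function
\[
Q=(2H+1)^{1/2},\qquad\text{for which}\qquad
Q\geq1,\quad \partial_pQ=p/Q,\quad \partial_p^2Q=(1+2V)Q^{-3}.
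\]
Since $\int\partial_p^2Q\,dp=2$ for each $x$,
\begin{equation}\label{Defa}
a:=KQ-Q\quad\text{is positive and bounded, and}\quad \int a\,dm=8 .
\end{equation}
The ratio $Q(x,p+y)/Q(x,p)$ lies between $(1+|y|)^{-1}$ and $1+|y|$, and it
tends to $1$ as $|p|\to\infty$. Also
$\partial_p^2Q^\beta=(\beta(\beta-1)+O(Q^{-2}))Q^{\beta-2}$. Dominated
convergence in~\eqref{Taylor} therefore gives
$KQ^\beta-Q^\beta=(4\beta(\beta-1)+o(1))Q^{\beta-2}$ as $|p|\to\infty$,
uniformly in $x$. Taking $\beta=\frac12$ and $\beta=-1$, we fix $R>0$ such that
\begin{equation}\label{Drift}
KQ^{1/2}\leq Q^{1/2}-\tfrac12Q^{-3/2}
\quad\text{and}\quad
KQ^{-1}\geq Q^{-1}+Q^{-3}\qquad\text{for }|p|>R .
\end{equation}

\begin{lemma}\label{LemChain}
Let $f$ and $g$ be bounded Borel functions on $\Sigma$.
\begin{enumerate}
\item If $f\in L^1(m)$, then
$\sum_{i<n}f(\sigma_i)\big/\sum_{i<n}a(\sigma_i)\to\frac18\int f\,dm$ almost
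surely.
\item As $\delta\downarrow0$, $\int e^{-\delta H}(Kf-f)\,dm\to0$.
\item If $g=O(Q^{-3})$ and $\int g\,dm=0$, then $u-Ku=g$ has a bounded Borel
solution $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $c>0$ and a probability measure $\nu$ such that
\begin{equation}\label{Minor}
K(s,\cdot)\geq h(s)\,\nu,\qquad h:=c\,1_{\{|p|\leq R\}} .
\end{equation}
Put $E_0=\max V+\frac12(R+1)^2$ and $p_*=(2E_0+2)^{1/2}$. Let $\nu$ be the law
of $(y,\sqrt{2E-2V(y)})$ for $(y,E)$ uniform on $\T\times[E_0,E_0+1]$. On these
orbits the momentum stays in $[R+1,p_*]$. From $|p|\leq R$ they are reached by
jumps $v\in[1,p_*+R]$, whose density is at least some $c_1>0$. So the jump lands
on such an orbit, with energy in $dE$, with probability at least $c_1\,dE/p_*$.
The particle then circles $\T$ within unit time, at speed at most $p_*$, so its
position at the end of the flight has density at least $e^{-1/8}/(8p_*)$. This
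proves~\eqref{Minor}.

\medskip\noindent
Part (1). Start the chain at any point, and let $\tau$ be its entrance time into
$\{|p|\leq R\}$. By~\eqref{Drift},
\[
Q^{1/2}(\sigma_{n\wedge\tau})+\tfrac12\sum_{i<n\wedge\tau}Q^{-3/2}(\sigma_i)
\]
is a nonnegative supermartingale, so it is a.s.\ bounded. On $\{\tau=\infty\}$
its two terms cannot both be bounded. Hence the chain visits $\{|p|\leq R\}$
infinitely often. By~\eqref{Minor} and the conditional Borel-Cantelli lemma, it
a.s.\ visits every set of positive $\nu$-measure infinitely often, from every
starting point. That is, it is Harris recurrent. For a Harris recurrent chain
with $\sigma$-finite invariant measure $m$, the ratio ergodic
theorem~\cite[Thm.~17.3.2]{MT} states that
$\sum_{i<n}f_1(\sigma_i)/\sum_{i<n}f_2(\sigma_i)\to\int f_1\,dm/\int f_2\,dm$
a.s., for every initial law and all $f_1,f_2\in L^1(m)$ with
$\int f_2\,dm\neq0$. Now use~\eqref{Defa}.

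\medskip\noindent
Part (2). The function $\chi=e^{-\delta H}$ is conserved and the flow preserves
$m$, so $\int\chi f\,dm=\int\chi\,\Phi f\,dm$. Since $\mcC$ is symmetric with
respect to $m$, \eqref{Taylor} gives
\[
\Big|\int\chi\,(Kf-f)\,dm\Big|=\Big|\int(\mcC\chi-\chi)\,\Phi f\,dm\Big|
\leq4\,\|f\|_\infty\|\partial_p^2\chi\|_{L^1(m)}=O(\delta^{1/2}).
\]

\medskip\noindent
Part (3). By~\eqref{Minor}, $\tilde Kf:=Kf-h\,\nu(f)$ defines a nonnegative
kernel. The bounded function $U=1-Q^{-1}+2/c$ is at least $2/c$. By~\eqref{Drift}
and $0<Q^{-1}\leq1$,
\[
U-\tilde KU\ \geq\ KQ^{-1}-Q^{-1}+2\cdot1_{\{|p|\leq R\}}\ \geq\ Q^{-3}
\]
everywhere. Iterating gives $\sum_{n\geq0}\tilde K^nQ^{-3}\leq U$. Thus
$u=\sum_{n\geq0}\tilde K^ng$ is bounded, and it satisfies $u-Ku=g-h\,\nu(u)$.
Part (2), applied to $u$, yields $\nu(u)\int h\,dm=\int g\,dm=0$. Hence
$\nu(u)=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmMart}]
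Choose a smooth function $\psi$ with $\psi(r)=0$ for $r\leq1+\max_xQ(x,0)$ and
$\psi(r)=r$ for large $r$. Set
\[
q=\sgn(p)\,\psi(Q),\qquad w=p-q .
\]
The momentum can change sign during a flight only at energies where $\psi(Q)=0$,
so $q$ is conserved. It is smooth and odd in $p$, and it equals $\sgn(p)Q$ for
large $|p|$. Hence
\[
w=O(Q^{-1}),\qquad \partial_pw=O(Q^{-2}),\qquad \partial_p^2q=O(Q^{-3}).
\]
By~\eqref{Taylor}, $g:=Kq-q$ is $O(Q^{-3})$ and odd in $p$, so $\int g\,dm=0$.
Take $u$ from Part (3) of Lem.~\ref{LemChain} and put $Y=q+u$. Then $KY=Y$, and
$Y-p=u-w$ is bounded.

\medskip\noindent
Part (1). Because $q$ is conserved,
\begin{equation}\label{Incr}
M_n-M_{n-1}=\big[w(\sigma_{n-1}+(0,v_n))-w(\sigma_{n-1})\big]
-\big[u(\sigma_n)-u(\sigma_{n-1})\big],
\end{equation}
which is bounded. The states $S_t$ and $\sigma_{\mcN_t}$ lie on the same flight,
so $|P_t-Y(\sigma_{\mcN_t})|\leq2\|w\|_\infty+\|u\|_\infty$ for all $t\geq0$.
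By~\eqref{Balance}, $D_t-M_{\mcN_t}$ is bounded.

\medskip\noindent
Part (2). Consider the second moments of the two brackets in~\eqref{Incr} as
functions of $\sigma_{n-1}$. By Cauchy-Schwarz, the first has $m$-integral at
most $8\|\partial_pw\|_{L^2(m)}^2<\infty$. The second is
\[
K(u^2)-2uKu+u^2=\big(K(u^2)-u^2\big)+2ug .
\]
By Part (2) of Lem.~\ref{LemChain} and monotone convergence, its integral is
$2\int ug\,dm<\infty$. So $\kappa<\infty$.

Suppose that $\kappa=0$. Then
\[
Y(\phi_t(x,p'))-p'=Y(x,p)-p\qquad\text{for almost every }(x,p,p',t),\ t>0 .
\]
The left side does not involve $p$, so $Y(x,p)=p+b(x)$ a.e.\ for some Borel
function $b$. We may substitute this on the left, since $\phi_t$ preserves $m$.
Thus, from almost every starting point, $p+b(x)$ takes a single value at almost
all times along the orbit. Choose two such starting points $(x,\pm p')$ with
energy $E>\max V$. Their orbits circle $\T$ in opposite directions without
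stopping, so both functions $b\pm\sqrt{2E-2V}$ are a.e.\ constant on $\T$.
Subtracting shows that $V$ is constant.
\end{proof}

\section{Convergence without friction}\label{SecZero}

Here the dynamics is still $\PP^{(0)}$, and $\lambda$ is only a scaling
parameter. Let $W$ be a standard Brownian motion, $\ell$ its local time at zero,
and $\mathbf B$ a standard Brownian motion independent of $W$.

\begin{theorem}\label{ThmZero}
Under $\PP^{(0)}$, for every $\mu$ and $T$, the pair
$(\lambda^{1/2}P_{t/\lambda},\lambda^{1/4}D_{t/\lambda})_{t\in[0,T]}$ converges
in law as $\lambda\to0$ to $(W_t,\sqrt\kappa\,\mathbf B_{\ell_t})_{t\in[0,T]}$.
\end{theorem}

Processes indexed by $\lambda$ are called \emph{$C$-tight} if they are tight
along every sequence $\lambda\to0$ and all limits are continuous. We use the
following standard fact, whose proof is recalled in Sect.~\ref{SecMisc}.

\begin{lemma}\label{LemLimit}
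Let $Z^\lambda_t$, $t\geq0$, be $\R^d$-valued square-integrable martingales with
$Z^\lambda_0=0$, and put $\Gamma^\lambda=(\langle Z^{\lambda,i}\rangle)_{i\leq d}$.
Suppose that $\Gamma^\lambda$ is $C$-tight with uniformly bounded jumps, and that
$\E\sup_{t\leq T}|\Delta Z_t^\lambda|^2\to0$ for every $T$. Then
$(Z^\lambda,\Gamma^\lambda)$ is $C$-tight. For each limit $(Z,\Gamma)$, the
process $Z$ is a continuous local martingale in the filtration generated by
$(Z,\Gamma)$, and $\langle Z^i\rangle=\Gamma^i$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{ThmZero}]
Write the Doob decomposition of the submartingale $Q(\sigma_n)$ as
\[
Q(\sigma_n)=Q(\sigma_0)+G_n+A_n,\qquad A_n=\sum_{i<n}a(\sigma_i).
\]
Since $K(Q^2)=Q^2+8$, Jensen's inequality gives
\begin{equation}\label{BoundA}
\E[A_n\mid\sigma_0]\leq\big(Q(\sigma_0)^2+8n\big)^{1/2}-Q(\sigma_0)\leq\sqrt{8n}.
\end{equation}
With $n(t)=\lfloor t/(8\lambda)\rfloor$, define for $t\geq0$
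\[
(W^\lambda_t,G^\lambda_t,A^\lambda_t)=\lambda^{1/2}(J_{n(t)},G_{n(t)},A_{n(t)}),
\qquad M^\lambda_t=\lambda^{1/4}M_{n(t)} .
\]
Below, convergence of processes in probability is uniform on bounded intervals.

\medskip\noindent
(i) \emph{Tightness.} By~\eqref{BoundA} and the strong Markov property,
$\E[A^\lambda_{\tau+\delta}-A^\lambda_\tau]\leq(\delta+8\lambda)^{1/2}$ for every
bounded stopping time $\tau$ and every $\delta>0$. The jumps of the increasing
process $A^\lambda$ are $O(\lambda^{1/2})$, so it is $C$-tight by Aldous'
criterion~\cite[Thm.~VI.4.5]{JS}.

We have $\langle M\rangle_n=\sum_{i<n}\gamma(\sigma_i)$, so
$\langle M\rangle_n/A_n\to\kappa$ a.s.\ by Part (1) of Lem.~\ref{LemChain}.
Thus, for each $\epsilon>0$, there is an a.s.\ finite random variable
$C_\epsilon$ with $|\langle M\rangle_n-\kappa A_n|\leq\epsilon A_n+C_\epsilon$
for all $n$. By~\eqref{BoundA},
\begin{equation}\label{Bracket}
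\langle M^\lambda\rangle-\kappa A^\lambda\to0\quad\text{in probability.}
\end{equation}
Next, $\langle W^\lambda\rangle_t=8\lambda n(t)\to t$. The increments of
$\langle G^\lambda\rangle$ are at most those of $\langle W^\lambda\rangle$,
because $|Q(\sigma_n)-Q(\sigma_{n-1})|\leq|v_n|$. Finally, the jumps of
$M^\lambda$ are $O(\lambda^{1/4})$. Those of $W^\lambda$ and $G^\lambda$ are at
most $\lambda^{1/2}(|v_n|+\|a\|_\infty)$, and
$\E\max_{n\leq n(T)}\lambda^2v_n^4=O(\lambda)$.

So Lem.~\ref{LemLimit} applies to $(W^\lambda,G^\lambda,M^\lambda)$. Let
$(W,G,\mathfrak m,A)$ be a subsequential limit of
$(W^\lambda,G^\lambda,M^\lambda,A^\lambda)$. Then $W$, $G$ and $\mathfrak m$ are
continuous local martingales in a common filtration, with $\langle W\rangle_t=t$
and $\langle\mathfrak m\rangle=\kappa A$. In particular, $W$ is a Brownian motion.

\medskip\noindent
(ii) \emph{The local time.} The function $Q-|Y|$ is bounded, and
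$Y(\sigma_n)=Y(\sigma_0)+J_n-M_n$. Since
$\lambda^{1/2}M_{n(\cdot)}=\lambda^{1/4}M^\lambda\to0$ in probability, the Doob
decomposition passes to the limit as
\[
|W|=G+A .
\]
Hence $A$ is adapted, and it is continuous and increasing. Tanaka's formula reads
$|W|=\int\sgn(W)\,dW+\ell$. The decomposition of a continuous semimartingale is
unique, so $A=\ell$.

\medskip\noindent
(iii) \emph{Independence.} The measure $d\langle\mathfrak m\rangle=\kappa\,d\ell$
is carried by the zero set of $W$, while $d\langle W\rangle=dt$ is carried by its
complement. The Kunita-Watanabe inequality on each of these two sets gives
$\langle W,\mathfrak m\rangle=0$. Knight's theorem~\cite[Thm.~V.1.9]{RY} states
that orthogonal continuous local martingales, which start at zero and whose
brackets tend to infinity, become independent Brownian motions when each is
time-changed by the inverse of its bracket. If $\kappa>0$, it gives
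$\mathfrak m=\sqrt\kappa\,\mathbf B_\ell$ with $\mathbf B$ independent of $W$. If
$\kappa=0$, then $\mathfrak m=0$. The limit law is thus unique, and
$(W^\lambda,M^\lambda)\Rightarrow(W,\sqrt\kappa\,\mathbf B_\ell)$.

\medskip\noindent
(iv) \emph{Return to continuous time.} By the law of large numbers,
\begin{equation}\label{Clock}
\theta^\lambda(t):=8\lambda\,\mcN_{t/\lambda}\to t\quad\text{in probability.}
\end{equation}
Part (1) of Thm.~\ref{ThmMart} and~\eqref{Balance} give
\[
\lambda^{1/4}D_{t/\lambda}=M^\lambda_{\theta^\lambda(t)}+O(\lambda^{1/4}),\qquad
\lambda^{1/2}P_{t/\lambda}=W^\lambda_{\theta^\lambda(t)}
+\lambda^{1/2}(P_0-D_{t/\lambda}).
\]
The limit of $(W^\lambda,M^\lambda)$ is continuous, so the time change does not
affect it. The last term tends to zero in probability, which completes the proof.
\end{proof}

\section{Proof of Thm.~\ref{ThmMain}}\label{SecMain}

Put $\mfp^\lambda_t=\lambda^{1/2}P_{t/\lambda}$, and let
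$\mcE_\lambda(p)=\int\mcJ_\lambda(p,p')\,dp'$ be the collision rate. The
substitution $z=\frac{1+\lambda}2p'-\frac{1-\lambda}2p$ gives
\begin{equation}\label{Subst}
\mcJ_\lambda(p,p')\,dp'=\frac{|z-\lambda p|\,e^{-z^2/2}}{16(1+\lambda)}\,dz,
\qquad\text{and so}\qquad
\mcE_\lambda(p)=\frac{2+\lambda^2p^2+O(\lambda^4p^4)}{16(1+\lambda)} .
\end{equation}
Here we used that $y\mapsto\int|z-y|e^{-z^2/2}dz$ is even, equals $2$ at $0$, and
has second derivative $2e^{-y^2/2}$.

\medskip\noindent
(i) \emph{The likelihood ratio.} A trajectory on $[0,T/\lambda]$ is determined by
$S_0$, the collision times and the outgoing momenta. Given $S_0$, these have
density $\exp(-\int_0^{T/\lambda}\mcE_\lambda(P_r)\,dr)
\prod_n\mcJ_\lambda(P_{t_n-},P_{t_n})$ under $\PP^{(\lambda)}$. Hence
$\PP^{(\lambda)}$ has a density $L_\lambda$ with respect to $\PP^{(0)}$ on this
time interval. By~\eqref{Ratio} and conservation of energy during flights,
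\begin{align*}
\log L_\lambda={}&\mcN_{T/\lambda}\log(1+\lambda)
-\frac\lambda2\big(H(S_{T/\lambda})-H(S_0)\big)\\
&-\frac1{64}\int_0^T\big(\mfp^\lambda_{t-}+\mfp^\lambda_t\big)^2\,d\theta^\lambda(t)
-\int_0^{T/\lambda}\Big(\mcE_\lambda(P_r)-\frac18\Big)\,dr .
\end{align*}
Under $\PP^{(0)}$, the process $\mfp^\lambda$ is $C$-tight by Thm.~\ref{ThmZero}.
Up to errors that vanish in $\PP^{(0)}$-probability, the four terms are
therefore, in order,
\[
\frac T8,\qquad
-\frac14(\mfp^\lambda_T)^2,\qquad
-\frac1{16}\int_0^T(\mfp^\lambda_t)^2dt,\qquad
\frac T8-\frac1{16}\int_0^T(\mfp^\lambda_t)^2dt .
\]
The first follows from~\eqref{Clock} and the second from the boundedness of $V$.
The third follows from~\eqref{Clock} by comparing both integrals with Riemann
sums on a fixed fine partition. The fourth follows from~\eqref{Subst}. Thus
$L_\lambda-\Lambda(\mfp^\lambda)\to0$ in $\PP^{(0)}$-probability, where
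\[
\Lambda(\omega):=\exp\Big(\frac T4-\frac14\omega_T^2-\frac18\int_0^T\omega_t^2\,dt\Big).
\]

\medskip\noindent
(ii) \emph{Passage to the limit.} The functional $\Lambda$ is continuous on the
Skorokhod space over $[0,T]$ and is bounded by $e^{T/4}$. By It\^o's formula,
\[
\Lambda(W)=\exp\Big(-\frac12\int_0^TW_t\,dW_t-\frac18\int_0^TW_t^2\,dt\Big).
\]
This is the terminal value of a bounded exponential martingale, so it has mean
one. Therefore $\E^{(0)}\Lambda(\mfp^\lambda)\to1=\E^{(0)}L_\lambda$, and bounded
convergence gives
\[
\E^{(0)}\big|L_\lambda-\Lambda(\mfp^\lambda)\big|
=2\,\E^{(0)}\big(\Lambda(\mfp^\lambda)-L_\lambda\big)_+
+1-\E^{(0)}\Lambda(\mfp^\lambda)\longrightarrow0 .
\]
For every bounded continuous functional $F$, Thm.~\ref{ThmZero} now yields
\begin{align*}
\E^{(\lambda)}F\big(\mfp^\lambda,\lambda^{1/4}D_{\cdot/\lambda}\big)
&=\E^{(0)}\Big[\Lambda(\mfp^\lambda)\,
F\big(\mfp^\lambda,\lambda^{1/4}D_{\cdot/\lambda}\big)\Big]+o(1)\\
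&\longrightarrow\E\Big[\Lambda(W)\,F\big(W,\sqrt\kappa\,\mathbf B_\ell\big)\Big].
\end{align*}
By Girsanov's theorem, weighting by $\Lambda(W)$ gives $W$ the law of $\mfp$ on
$[0,T]$. The weight depends only on $W$, so $\mathbf B$ remains an independent
Brownian motion. The process $\ell$ remains the local time of $W$, since it is
the almost sure limit of $\frac1{2\epsilon}\int_0^t1_{\{|W_r|\leq\epsilon\}}dr$.
The limit above is thus $\E F(\mfp,\sqrt\kappa\,\mathbf B_{\mfl})$. The claims
about $\kappa$ were proved in Thm.~\ref{ThmMart}. \qed

\section{Miscellaneous proofs}\label{SecMisc}

\begin{proof}[Proof of Lem.~\ref{LemFlow}]
By Sard's theorem for $C^1$ functions of one variable, almost every energy is
regular, which gives the first claim. Solutions of~\eqref{Flow} exist for all
time and conserve $H$. A regular level set of $H$ is a $C^1$ curve on which the
vector field does not vanish. Separation of variables in the arclength parameter
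then gives uniqueness.

Take smooth potentials $V_k\to V$ in $C^1$. Their flows $\phi^k_t$ preserve $m$.
By Arzel\`a-Ascoli and uniqueness, $\phi^k_t(s)\to\phi_t(s)$ whenever $H(s)$ is
regular. For $f\in C_c(\Sigma)$ and fixed $t$, the functions $f\circ\phi_t^k$ are
supported in a common compact set. Dominated convergence gives
$\int f\circ\phi_t\,dm=\int f\,dm$.

Finally, in the substitution~\eqref{Subst} we have $|p'|\leq|p|+2|z|$. So both
$\mcE_\lambda(p)$ and $\int(|p'|-|p|)_+\mcJ_\lambda(p,p')\,dp'$ are $O(1+|p|)$,
while the force is bounded. Given $S_0$, Gronwall's inequality bounds
$\E|P_{t\wedge t_n}|$, and hence $\E\,\mcN_{t\wedge t_n}$, uniformly in $n$. The
collision times therefore do not accumulate.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{LemLimit}]
Rebolledo's criterion~\cite[Thm.~VI.4.13]{JS} states that square-integrable
martingales that start at zero and have $C$-tight brackets are tight. The limits
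are continuous because the jumps vanish~\cite[Prop.~VI.3.26]{JS}.

Along a convergent sequence, stop $(Z^\lambda,\Gamma^\lambda)$ when
$t+|Z^\lambda_t|+|\Gamma^\lambda_t|$ first reaches or exceeds a level $b$. For
all but countably many $b$, this stopping time is a.s.\ a continuous functional
at the limit, so the stopped pairs converge jointly with the unstopped ones. The
stopped $\Gamma^\lambda$ is bounded by a constant, and the stopped $Z^\lambda$ by
$b+\sup_{t\leq b}|\Delta Z^\lambda_t|$. Hence the stopped martingales
$Z^{\lambda,i}$ and $(Z^{\lambda,i})^2-\Gamma^{\lambda,i}$ are uniformly
integrable as $\lambda\to0$. Their martingale identities, tested against bounded
continuous functionals of the past of $(Z^\lambda,\Gamma^\lambda)$, pass to the
limit. Letting $b\to\infty$ completes the proof.
\end{proof}

\appendix

\section{The Green-Kubo formula}\label{SecGK}

In~\cite{Clark}, $\kappa$ is expressed formally as $2\int V'f\,dm$, where $f$
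solves $\mathcal L_0f=-V'$ for the generator $\mathcal L_0$ of $\PP^{(0)}$. We
check that our constant has this form.

Put $f=p-\Phi Y$ and $\bar f=p-Y$. Both are bounded, and $\mcC f=\bar f$. For $s$
of regular energy,
\[
f(s)=\E\big[D_{t_1}+\bar f(S_{t_1-})\,\big|\,S_0=s\big]
=\E\big[D_{t_1}+f(S_{t_1})\,\big|\,S_0=s\big],
\]
which is the integrated form of $\mathcal L_0f=-V'$. With $d=D_{t_2}-D_{t_1}$,
we have $M_1=d+\bar f(\sigma_1)-\bar f(\sigma_0)$ and
\[
d^2+2d\,\bar f(\sigma_1)
=2\int_{t_1}^{t_2}V'(X_r)\big(D_{t_2}-D_r+\bar f(\sigma_1)\big)\,dr .
\]
Since flight times are exponential, the factor in parentheses has conditional
mean $f(S_r)$ given the past at time $r$. As $M_1$ has conditional mean zero, it
follows that $\gamma=K(\bar f^2)-\bar f^2+16K(V'f)$. Part (2) of
Lem.~\ref{LemChain}, applied to $\bar f^2$ and to $V'f$, gives
\[
\kappa=2\lim_{\delta\downarrow0}\int_\Sigma e^{-\delta H}\,V'f\,dm .
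\]

\end{document}
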